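\documentclass[12pt]{amsart}
\usepackage{amsthm, amsmath, amssymb, fullpage, hyperref}

\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Span}{\operatorname{Span}}

\theoremstyle{definition}
\newtheorem{sthm}{Theorem}[section]
\newtheorem{slem}[sthm]{Lemma}
\newtheorem{scor}[sthm]{Corollary}
\newtheorem{srmk}[sthm]{Remark}
\newtheorem{sex}[sthm]{Example}
\newtheorem*{mthm}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof and a correction of the Frobenius count of geometric branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dao, Maddox, and Pandey state a formula relating the geometric branches of a curve in prime characteristic to tight closure and Frobenius closure in local cohomology. We give a short argument which uses only the definitions of these closures. It proves the formula whenever certain residue field extensions are separable, in particular over a perfect residue field, and shows that the formula is false in every other case. Counterexamples occur over every imperfect field. Finally, we show that the formula holds without restriction after passing to the stable image of Frobenius.
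\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\mfm,k)$ be an excellent, reduced local ring of dimension one and characteristic $p>0$. Its geometric branches are the minimal primes of its strict henselization, and we write $b(R)$ for their number. Let $\ell$ be the residue field of the weak normalization of $R$, and put
\[
H=H^1_\mfm(R),\qquad V=0^*_H/0^F_H .
\]
The main theorem of Dao, Maddox, and Pandey \cite[Theorem~3.5]{DMP} asserts that\footnote{Statements and numbering from \cite{DMP} refer to the arXiv version.}
\begin{equation}\label{eq:DMP}
\dim_k V=[\ell:k]\,(b(R)-1).
\end{equation}

Our purpose is to give a simpler proof, but one qualification has to come first: \emph{equation \eqref{eq:DMP} is false in this generality, so it cannot be proved as stated.} If $t\in k$ is not a $p$th power, then for the plane curve $k[[x,y]]/(x(y^p-tx^p))$ the left side is $p$ and the right side is $1$; see Example~\ref{ex:plane}. Under the original hypotheses we prove the following exact formula, which gives \eqref{eq:DMP} for every ring for which it is true.

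\begin{mthm}[Theorem~\ref{thm:main}]
Let $K_1,\dots,K_r$ be the residue fields of the normalization of $R$ at its maximal ideals, and set $\delta(R)=\sum_i\big([K_i:\ell]-[K_i:\ell]_\sep\big)$. Then
\[
\dim_k V=[\ell:k]\,\big(b(R)-1+\delta(R)\big).
\]
Thus \eqref{eq:DMP} holds if and only if each $K_i$ is separable over $\ell$. In particular, $b(R)=\dim_kV+1$ when $k$ is perfect.
\end{mthm}

The only earlier argument for \eqref{eq:DMP} that we know is the one in \cite{DMP}. It begins with a lemma showing that $\mfm V=0$, and then writes $V$ as a direct limit of the modules $(x^n)^*/(x^n)^F$. Along the way it uses Smith's description of $0^*_H$ by parameter ideals \cite{Smi97}, the equality of tight and integral closure for principal ideals \cite{HH90}, and a result of Leahy and Vitulli on conductors \cite{LV81}. We need none of these steps. We view $H$ as $Q/R$, where $Q$ is the total ring of fractions. Then $0^*_H$ is the normalization modulo $R$, and $0^F_H$ is the weak normalization modulo $R$. Dividing both rings by their common Jacobson radical finishes the proof.

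Several ingredients are not new. The observation that this radical lies in the weak normalization, and the resulting quotient $(\prod K_i)/\ell$, are taken from \cite{DMP}. The use of the normalization to compare $0^*_H$ with $0^F_H$ goes back at least to Blickle's work on unibranch curves \cite[4.14--4.16]{Bli04}. Our computation of $0^*_H$ is the classical argument that almost integral elements over a Noetherian ring are integral.

In \cite{SW08}, Singh and Walther count the connected components of the punctured spectrum of a complete local ring with algebraically closed residue field. Their tool is the stable part of Frobenius, due to Hartshorne and Speiser \cite{HS77}. Applying this idea to $V$ removes the error term $\delta(R)$, so the right side of \eqref{eq:DMP} is recovered with no condition on $k$.

\begin{mthm}[Theorem~\ref{thm:stable}]
For all $e\gg0$,
\[
\dim_k\Span_\ell F^e(V)=[\ell:k]\,(b(R)-1)
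\quad\text{and}\quad
\dim_k\Span_k F^e(V)=b(R)-1 .
\]
\end{mthm}

As a consequence, the characterization of $F$-nilpotent curves in \cite{DMP} remains valid over all residue fields; see Corollary~\ref{cor:nilpotent}. We refer to \cite{MM26} for a survey of $F$-nilpotent rings.

\section{Preliminaries}

Throughout, $R$ is as in the introduction, and $q=p^e$ denotes a power of $p$. Since $R$ is reduced, the complement $R^\circ$ of its minimal primes is the set of nonzerodivisors. Excellence is used only to know that the normalization $\Rbar\subset Q$ is a finite $R$-module. Clearing the denominators of a set of generators, we fix
\[
c\in\mfm\cap R^\circ\quad\text{with}\quad c\Rbar\subset R .
\]
As $\dim R=1$, we have $\sqrt{cR}=\mfm$ and $Q=R[1/c]$.

\subsection{Normalization and geometric branches}

The maximal ideals of $\Rbar$ are its primes lying over $\mfm$, that is, its primes containing $c$. Hence the Jacobson radical $J$ of $\Rbar$ satisfies
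\[
J=\sqrt{c\Rbar}\qquad\text{and}\qquad \Rbar/J=K_1\times\dots\times K_r,
\]
where each $K_i$ is a finite field extension of $k$.

The following description of $b(R)$ is standard \cite[Tag~0C37]{stacks}, and it is quoted in \cite{DMP}. We include a proof only for completeness. Recall that the strict henselization $R^{sh}$ is a Noetherian henselian local ring, flat over $R$, with maximal ideal $\mfm R^{sh}$ and residue field $k^\sep$. Recall also that a finite algebra over a henselian local ring is a finite product of local rings.

\begin{slem}\label{lem:branches}
We have $b(R)=\sum_i[K_i:k]_\sep$.
\end{slem}

\begin{proof}
Call the sum $n$, and let $B=\Rbar\otimes_RR^{sh}$. The ring $\Rbar$ is a finite product of one-dimensional semilocal Dedekind domains, so $J=\pi\Rbar$ for a nonzerodivisor $\pi$. By flatness, $\pi$ is a nonzerodivisor on $B$. Every maximal ideal of $B$ contains $c$, hence $\pi$, and $B/\pi B=\prod_iK_i\otimes_kk^\sep$ is a product of $n$ fields. So $B$ is a product of $n$ Noetherian local rings whose maximal ideals are generated by a nonzerodivisor, that is, of $n$ discrete valuation rings. Finally, $R^{sh}[1/c]=B[1/c]$, and $c$ is a nonzerodivisor on both $R^{sh}$ and $B$. Therefore $R^{sh}$, like $B$, has $n$ minimal primes.
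\end{proof}

\subsection{Closures of zero in local cohomology}

An element $\xi\in H$ lies in the \textbf{Frobenius closure} $0^F_H$ if $\xi\otimes F^e_*1=0$ in $H\otimes_RF^e_*R$ for some $e$. It lies in the \textbf{tight closure} $0^*_H$ if there is a $d\in R^\circ$ with $\xi\otimes F^e_*d=0$ for all $e\gg0$.

The \v{C}ech complex on $c$ gives $H=Q/R$, with Frobenius action $F(z+R)=z^p+R$. Base change along $F^e$ turns $R\to R[1/c]$ into $R\to R[1/c^q]=Q$. It thus identifies $H\otimes_RF^e_*R$ with $Q/R$, sending $(z+R)\otimes F^e_*d$ to $dz^q+R$. For $z\in Q$, the definitions therefore read
\begin{equation}\label{eq:closures}
\begin{aligned}
z+R\in0^F_H&\iff z^q\in R\text{ for some }q,\\
z+R\in0^*_H&\iff\text{there is a }d\in R^\circ\text{ with }dz^q\in R\text{ for all }q\gg0 .
\end{aligned}
\end{equation}

\subsection{Weak normalization}

The \textbf{weak normalization} of $R$ is the ring
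\[
S=\{z\in Q\mid z^q\in R\text{ for some }q\}\subset\Rbar .
\]
The elements of $S$ with a $q$th power in $\mfm$ form an ideal $\mfn$, and all other elements of $S$ are units. So $S$ is local, and $\ell=S/\mfn$ is purely inseparable over $k$. Since $\Rbar$ is integral over $S$, each of its maximal ideals contracts to $\mfn$. Thus $J\cap S=\mfn$, and $k\subset\ell\subset K_i$ for every $i$.

\section{Frobenius and the number of branches}

\subsection{The count in dimension one}

We now prove the main result.

\begin{sthm}\label{thm:main}
Let $R$ be an excellent, reduced local ring of dimension one and characteristic $p>0$. There is an isomorphism of $R$-modules, compatible with Frobenius,
\[
V\simeq(K_1\times\dots\times K_r)/\ell .
\]
In particular, $V$ is a vector space over $\ell$ and over $k$, and
\[
\dim_kV=[\ell:k]\,\big(b(R)-1+\delta(R)\big),\quad\text{where }\
\delta(R)=\sum_i\big([K_i:\ell]-[K_i:\ell]_\sep\big).
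\]
Hence \eqref{eq:DMP} holds if and only if each $K_i/\ell$ is separable. If $k$ is perfect, then $\dim_kV=b(R)-1$.
\end{sthm}

\begin{proof}
By \eqref{eq:closures} we have $0^F_H=S/R$, and taking $d=c$ there gives $\Rbar/R\subset0^*_H$. Conversely, suppose $d\in R^\circ$ and $dz^q\in R$ for all $q\ge q_0$. These powers $z^q$ generate a submodule of the Noetherian module $d^{-1}R$, so one of them is an $R$-linear combination of the earlier ones. This is an integral equation for $z$. Thus $0^*_H=\Rbar/R$ and $V=\Rbar/S$.

If $z\in J$, then $z^q\in c\Rbar\subset R$ for $q\gg0$. So $J=J\cap S=\mfn$, and
\[
V\simeq(\Rbar/J)\big/(S/\mfn)=(K_1\times\dots\times K_r)/\ell ,
\]
with $F$ induced by the $p$th power map throughout. Since $\ell/k$ is purely inseparable, Lemma~\ref{lem:branches} gives $b(R)=\sum_i[K_i:\ell]_\sep$. Therefore
\[
\dim_\ell V=\sum_i[K_i:\ell]-1=b(R)+\delta(R)-1,
\]
and we multiply by $[\ell:k]$. The $i$th term of $\delta(R)$ is nonnegative and vanishes exactly when $K_i/\ell$ is separable. If $k$ is perfect, then $\ell=k$ and all the terms vanish.
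\end{proof}

\subsection{Imperfect residue fields}

Iterating Frobenius discards the inseparable part of each $K_i$. This gives a count of branches over any residue field.

\begin{sthm}\label{thm:stable}
Let $R$ be as in Theorem~\ref{thm:main}, and let $L$ be either $k$ or $\ell$. For all $e\gg0$,
\[
\dim_L\Span_LF^e(V)=b(R)-1 .
\]
In particular, $\dim_k\Span_\ell F^e(V)=[\ell:k]\,(b(R)-1)$ for all $e\gg0$.
\end{sthm}

\begin{proof}
For $q=p^e\gg0$, the compositum $LK_i^q$ is separable over $L$, and $K_i$ is purely inseparable over it. Its degree over $L$ is then $[K_i:L]_\sep=[K_i:k]_\sep$. So the $L$-span of the $q$th powers in $\prod_iK_i$, namely $W=\prod_iLK_i^q$, has dimension $b(R)$ by Lemma~\ref{lem:branches}. An element of $W\cap\ell$ is both separable and purely inseparable over $L$, so $W\cap\ell=L$. By Theorem~\ref{thm:main}, $\Span_LF^e(V)\simeq W/L$.
\end{proof}

Since $H^0_\mfm(R)=0$, the ring $R$ is \textbf{$F$-nilpotent} precisely when $V=0$. We recover \cite[Corollary~3.6]{DMP} in its local form.

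\begin{scor}\label{cor:nilpotent}
The ring $R$ is $F$-nilpotent if and only if $b(R)=1$.
\end{scor}

\begin{proof}
By the definition of $0^F_H$, Frobenius is injective on $V$. So $V=0$ if and only if $F^e(V)=0$ for $e\gg0$, and Theorem~\ref{thm:stable} applies.
\end{proof}

\begin{srmk}
The condition $da^q\in(c^q)$ says that $d(a/c)^q\in R$. The proof of Theorem~\ref{thm:main} therefore gives $(c)^*=c\Rbar$ and $(c)^F=cS$, so that $(c)^*/(c)^F\simeq V$. The version of \eqref{eq:DMP} for ideals \cite[Corollary~3.7]{DMP} thus needs the same correction term.
\end{srmk}

We end with examples in which $\delta(R)\neq0$. The first shows that \eqref{eq:DMP} holds for all $R$ with residue field $k$ only if $k$ is perfect.

\begin{sex}\label{ex:plane}
Let $k$ be imperfect, choose $t\in k\setminus k^p$, and let $K=k(u)$ with $u^p=t$. Put
\[
R=k[[x,y]]/\big(x(y^p-tx^p)\big).
\]
The ring $k[[x,y]]/(y^p-tx^p)$ is free over $k[[x]]$ on $1,y,\dots,y^{p-1}$, so $y\mapsto ux$ embeds it in $K[[x]]$, which is its normalization. Hence $R$ is a complete, reduced local ring of dimension one, and
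\[
\Rbar=k[[y]]\times K[[x]],\qquad K_1=k,\qquad K_2=K .
\]
From $k\subset\ell\subset K_1$ we get $\ell=k$, and $b(R)=2$ by Lemma~\ref{lem:branches}. The right side of \eqref{eq:DMP} is therefore $1$. However, $V\simeq(k\times K)/k$ has dimension $p$.

The failure can also be seen directly from \eqref{eq:closures}. For $0\ne a\in K$, the element $(0,a)\in\Rbar$ defines a class in $0^*_H$. No power $(0,a^q)$ lies in $R$, because the two coordinates of an element of $R$ have the same constant term. So $a\mapsto(0,a)$ embeds the $p$-dimensional space $K$ in $V$.

For comparison, $k[[x,y]]/(x^py-xy^p)$ is a union of $p+1$ lines defined over $k$. It also has $\ell=k$ and $\dim_kV=p$, but it has $p+1$ geometric branches. Thus no formula in $\dim_kV$ and $[\ell:k]$ alone can give $b(R)$.
\end{sex}

The formula can fail for complete domains as well.

\begin{sex}\label{ex:domain}
There are finite field extensions $k\subset K$ which are not separable and yet satisfy $K^p\cap k=k^p$. Such extensions, and the rings $R=k+xK[[x]]$, were studied by Enescu and Hochster in connection with $F$-injectivity; see \cite[Example~2.16]{EH08} and \cite[Section~4]{Ene09}. Here $\Rbar=K[[x]]$. No element of $K\setminus k$ is purely inseparable over $k$, so $\ell=k$. Hence
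\[
\dim_kV=[K:k]-1>[K:k]_\sep-1=[\ell:k]\,(b(R)-1).
\]
\end{sex}

\begin{srmk}
These examples locate the gap in the proof of \cite[Theorem~3.5]{DMP}. That proof takes $\ell$ to be the perfect closure of $k$ in each $K_i$, and infers that $K_i/\ell$ is separable. The premise fails in Example~\ref{ex:plane}, and the inference fails in Example~\ref{ex:domain}. Both are valid when $k$ is perfect.
\end{srmk}

\begin{thebibliography}{DMP24}

\bibitem[Bli04]{Bli04}
M.~Blickle, \emph{The intersection homology $D$-module in finite characteristic}, Math. Ann. \textbf{328} (2004), 425--450.

\bibitem[DMP24]{DMP}
H.~Dao, K.~Maddox, and V.~Pandey, \emph{Counting geometric branches via the Frobenius map and $F$-nilpotent singularities}, Nagoya Math. J. (2024); arXiv:2303.16398.

\bibitem[Ene09]{Ene09}
F.~Enescu, \emph{Local cohomology and F-stability}, J. Algebra \textbf{322} (2009), 3063--3077.

\bibitem[EH08]{EH08}
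F.~Enescu and M.~Hochster, \emph{The Frobenius structure of local cohomology}, Algebra Number Theory \textbf{2} (2008), 721--754.

\bibitem[HS77]{HS77}
R.~Hartshorne and R.~Speiser, \emph{Local cohomological dimension in characteristic $p$}, Ann. of Math. (2) \textbf{105} (1977), 45--79.

\bibitem[HH90]{HH90}
M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem[LV81]{LV81}
J.~V.~Leahy and M.~A.~Vitulli, \emph{Seminormal rings and weakly normal varieties}, Nagoya Math. J. \textbf{82} (1981), 27--56.

\bibitem[MM26]{MM26}
K.~Maddox and L.~E.~Miller, \emph{$F$-depth and $F$-nilpotent rings: generalizations and applications}, arXiv:2609.09558.

\bibitem[SW08]{SW08}
A.~K.~Singh and U.~Walther, \emph{A connectedness result in positive characteristic}, Trans. Amer. Math. Soc. \textbf{360} (2008), 3107--3119.

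\bibitem[Smi97]{Smi97}
K.~E.~Smith, \emph{$F$-rational rings have rational singularities}, Amer. J. Math. \textbf{119} (1997), 159--180.

\bibitem[Sta]{stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
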